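# Short proofs of the co-stability of the Jacobson radical and of the graded Amitsur conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordienko proved that the Jacobson radical of a finite-dimensional comodule algebra over an involutory Hopf algebra is a subcomodule, in zero or large characteristic. He deduced Amitsur's conjecture for finite-dimensional algebras graded by an arbitrary group. We give simpler, self-contained proofs of both theorems. The first follows from the observation that the antipode interchanges the two arguments of an explicit bilinear form. The second follows by counting products of traces, without Young diagrams or a Wedderburn–Mal'cev decomposition.

## 1. Introduction

Algebras are over a field $F$ and need not have a unit. They are associative unless called Lie algebras. The two principal results of [G3] are the following.

**Theorem A** ([G3, Theorem 1]). *Let $H$ be a Hopf algebra, of any dimension, whose antipode satisfies $S^2=\mathrm{id}$. Let $A$ be a finite-dimensional right $H$-comodule algebra. If $\operatorname{char}F=0$ or $\operatorname{char}F>\dim A$, then the Jacobson radical $J=J(A)$ is a subcomodule.*

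**Theorem B** ([G3, Theorem 3], with explicit powers of $n$). *Let $\operatorname{char}F=0$, and let $A$ be a finite-dimensional non-nilpotent algebra graded by any group $G$. Choose $N\ge1$ with $J(A)^N=0$. There are an integer $d\ge1$ and constants $C_1,C_2>0$ such that the graded codimensions satisfy*
$$C_1\,n^{1-d^2}d^n\le c_n^{\mathrm{gr}}(A)\le C_2\,n^{N-1}d^n\qquad\text{for all }n\ge1.$$

### Previous proofs

Linchenko [L] proved the analogue of Theorem A for module algebras, using traces. Gordienko adapted that argument by constructing a substitute for a comultiplication on $H^*$.

The simplest previous proof that I know is due to Chirvasitu [C, Theorem 0.2 and Corollary 1.1], who states it for unital algebras. It identifies $J$ with the kernel of the trace form and then uses three facts:

1. The regular representation $A\to\operatorname{End}(A)\cong A\otimes A^*$ is a comodule map.
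2. The trace on $A\otimes A^*$ is a comodule map. This is justified by comparing left and right duals.
3. The kernel of a coinvariant bilinear form is a subcomodule.

The ungraded case of Theorem B is due to Giambruno and Zaicev [GZ]. For finite groups, the graded conjecture was settled by Aljadeff, Giambruno and La Mattina; see [AG].

For arbitrary groups, [G3] reduces Theorem B to the main theorem of [G2], which in turn relies on [G1]. I know of no simpler published route. Its upper bound uses cocharacters and the Berele–Regev bound on colengths. Its lower bound uses a Wedderburn–Mal'cev splitting, non-identities alternating in arbitrarily many sets of variables, Young symmetrizers, and estimates for character degrees.

### What is new

The contribution is the proofs.

**For Theorem A**, I keep the trace-form description of $J$, as in [C], and write the multiplicativity of the coaction as a matrix equation, which plays the role of fact 1. Facts 2 and 3 are both replaced by the single equality
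$$S\big(h\,S(k)\big)=k\,S(h).$$
It shows by inspection that a certain $H$-valued form is Hermitian. The form obviously vanishes when its second argument lies in $J$, and its vanishing when the first argument lies in $J$ is the theorem. This symmetry expresses the coinvariance of the trace form, but is obtained without dual comodules, $H^*$, or a prior proof that the trace is coinvariant. The proof in [C] is already short, and the saving here consists of those two steps.

**For Theorem B**, the saving is much larger, since none of the machinery listed above is used. The upper bound counts tuples of basis elements. The lower bound expresses one determinant by graded monomials with constants, and uses it to produce many independent products of traces. Beyond linear algebra and basic properties of the radical, the only inputs are the theorems of Wedderburn–Artin, Burnside and Maschke, and Schur's lemma.

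Several devices in that proof are borrowed. Producing traces from an alternating function is Razmyslov's trick [Ra], which is combined with density and trace forms in [GSZ, G1]. Choosing a product with as many radical factors as possible comes from [G2, Lemma 3]. The upper bound refines the standard argument for $c_n\le(\dim A)^{n+1}$, recalled in [G1]. Inequality (7) is an easy weak form of Regev's asymptotics [Re].

## 2. Proof of Theorem A

Fix a basis $e_1,\dots,e_D$ of $A$, and let $L_a\in M_D(F)$ be the matrix of $x\mapsto ax$. We need Dickson's classical criterion. Its proof is included to cover non-unital algebras under the exact hypothesis on the characteristic.

**Lemma 1.** *The radical $J$ equals $K=\{x\in A:\operatorname{tr}(L_xL_b)=0\text{ for all }b\in A\}$.*

*Proof.* If $x\in J$, then $L_xL_b=L_{xb}$ is nilpotent, so $J\subseteq K$. Since $K$ is a right ideal, it remains to show that every $x\in K$ is nilpotent.

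A linear dependence among $x,x^2,\dots$ gives $x^k=x^{k+1}p(x)$ for some $k\ge1$ and some polynomial $p$. Then $e=x^kp(x)^k\in K$ satisfies $ex^k=x^k$ and $e^2=e$. Thus $\dim eA=\operatorname{tr}(L_eL_e)=0$ in $F$. The hypothesis on the characteristic forces $eA=0$, so $x^k=ex^k=0$. ∎

**Proof of Theorem A.** Write the coaction as $\rho(a)=\sum a_{(0)}\otimes a_{(1)}$. Let $U=(u_{ij})\in M_D(H)$ be its matrix, so that $\rho(e_j)=\sum_ie_i\otimes u_{ij}$. The comodule axioms say that $\Delta u_{ij}=\sum_ku_{ik}\otimes u_{kj}$ and $\varepsilon(u_{ij})=\delta_{ij}$. Hence $U^{-1}=(S(u_{ij}))$.

The equations $\rho(a)\rho(e_j)=\rho(ae_j)$ read $\big(\sum L_{a_{(0)}}a_{(1)}\big)U=UL_a$, that is,
$$\sum L_{a_{(0)}}a_{(1)}=UL_aU^{-1}.\tag{1}$$

For $X,Y\in M_D(F)$ put
$$\langle X,Y\rangle=\operatorname{tr}(UXU^{-1}Y)=\sum_{i,j,k,l}X_{jk}Y_{li}\;u_{ij}S(u_{kl})\in H.$$
The antipode reverses products and $S^2=\mathrm{id}$, so $S$ sends $u_{ij}S(u_{kl})$ to $u_{kl}S(u_{ij})$. Therefore
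$$S\langle X,Y\rangle=\langle Y,X\rangle.\tag{2}$$

By (1),
$$\langle L_a,L_b\rangle=\sum\operatorname{tr}(L_{a_{(0)}}L_b)\,a_{(1)}.$$
By Lemma 1, this vanishes whenever $b\in J$. By (2), it also vanishes whenever $a\in J$. For such an $a$, write $\rho(a)$ with the $a_{(1)}$ linearly independent. Then every $a_{(0)}$ lies in $K=J$, so $\rho(J)\subseteq J\otimes H$. ∎

Taking $H=FG$ shows that the radical of a $G$-graded algebra is graded, under the same hypotheses on dimension and characteristic.

## 3. Proof of Theorem B

### 3.1. The integer $d$

Let $\pi_g$ be the projection onto the component of degree $g$. Only finitely many $\pi_g$ are nonzero, and
$$x=\sum_g\pi_g(x),\qquad \pi_g(xy)=\sum_{hk=g}\pi_h(x)\pi_k(y).\tag{3}$$

Let $P_n$ be the span of the multilinear maps
$$(x_1,\dots,x_n)\longmapsto\pi_{g_1}(x_{\sigma(1)})\cdots\pi_{g_n}(x_{\sigma(n)})\qquad(g_i\in G,\ \sigma\in\mathfrak S_n)$$
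from $A\times\dots\times A$ to $A$. The components $\pi_g(x_i)$ can be prescribed independently. So $P_n$ is the space of multilinear graded polynomials of degree $n$ modulo the graded identities of $A$, and
$$c_n:=c_n^{\mathrm{gr}}(A)=\dim P_n.$$
This dimension is unchanged by extension of scalars, so we assume that $F$ is algebraically closed.

By Theorem A, $J$ is graded. Thus $B=A/J$ is a nonzero graded semisimple algebra. Write $\bar x$ for the image of $x\in A$ in $B$.

Every ideal of $B$ is complemented by its annihilator, and the annihilator of a graded ideal is graded, by cancellation in $G$. Hence
$$B=B_1\oplus\dots\oplus B_q,$$
where the $B_j$ are minimal graded ideals. Each $B_j$ is a unital algebra with no graded ideals other than $0$ and $B_j$.

The powers of the preimage of $B_j$ in $A$ stabilize at a graded ideal $I_j$. It satisfies $I_j^2=I_j$ and maps onto $B_j$.

Call a set $T\subseteq\{1,\dots,q\}$ *admissible* if it is empty, or if the product of the ideals $I_j$, $j\in T$, in some order is nonzero. Put
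$$d=\max_{T\text{ admissible}}\ \sum_{j\in T}\dim B_j.$$
Singletons are admissible, so $d\ge1$.

### 3.2. The upper bound

Form a basis of $A$ from a homogeneous basis of $J$ and, for each $j$, homogeneous elements of $I_j$ lifting a basis of $B_j$. A map in $P_n$ is determined by its values on $n$-tuples of basis elements.

All maps in $P_n$ vanish on such a tuple unless its entries have nonzero product in some order. In that case fewer than $N$ entries lie in $J$. Moreover, because the $I_j$ are ideals, the indices $j$ belonging to the remaining entries form an admissible set. Counting these tuples gives
$$c_n\le(\dim A)\,2^q\sum_{k<N}\binom nk(\dim J)^kd^{\,n-k}\le C_2\,n^{N-1}d^n.$$

### 3.3. One determinant

Renumber so that $I_1\cdots I_r\ne0$ and $V=B_1\oplus\dots\oplus B_r$ has dimension $d$. Choose elements $v_i\in I_{j(i)}$ for $1\le i\le d$, with $j(1)\le\dots\le j(d)\le r$, whose images form a basis of $V$.

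Put $Q_i=I_{j(i)}$ and $V_i=B_{j(i)}\cong Q_i/(Q_i\cap J)$. Let $\det$ be the determinant on $V$ with respect to the basis $\bar v_1,\dots,\bar v_d$.

**Lemma 2.** *There are $\ell\in A^*$, an integer $M\ge1$, elements $a_{\alpha i}\in A$ and degrees $g_{\alpha i}\in G$ such that, for all $z_i\in Q_i$,*
$$\det(\bar z_1,\dots,\bar z_d)=\sum_{\alpha=1}^M\ell\big(a_{\alpha0}\,\pi_{g_{\alpha1}}(z_1)\,a_{\alpha1}\cdots\pi_{g_{\alpha d}}(z_d)\,a_{\alpha d}\big).\tag{4}$$

*Proof.* Since $I_j^2=I_j$, we have $Q_1^N\cdots Q_d^N=I_1\cdots I_r\ne0$. So there is a nonzero product made of $d$ consecutive blocks, the $i$th consisting of $N$ factors from $Q_i$. Choose one with as many factors in $J$ as possible.

As $J^N=0$, every block has a factor outside $J$. For each $i$, replace one such factor in block $i$ by a variable $z_i\in Q_i$. This gives a nonzero multilinear map $\mu(z_1,\dots,z_d)$. By maximality, it vanishes whenever some $z_i$ lies in $J$. Choose $\ell\in A^*$ with $\ell\circ\mu\ne0$. Then $\ell\circ\mu$ descends to a nonzero multilinear form $\nu$ on $V_1\times\dots\times V_d$.

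Every multilinear form on $V_1\times\dots\times V_d$ is a sum of forms
$$\nu\circ(T_1\times\dots\times T_d),\qquad T_i\in\operatorname{End}_F(V_i).$$
Indeed, if $\nu(b_1,\dots,b_d)=1$ and $\lambda_i\in V_i^*$, then the maps $T_i=\lambda_i(\cdot)\,b_i$ yield $\lambda_1\otimes\dots\otimes\lambda_d$. Write the restriction of $\det$ as such a sum.

Finally, every $T_i\in\operatorname{End}_F(V_i)$ is a sum of maps $z\mapsto b\,\pi_g(z)\,b'$ with $b,b'\in V_i$. Indeed, by (3) these sums form a unital subalgebra of $\operatorname{End}_F(V_i)$. Its invariant subspaces are graded ideals of $V_i$, so it acts irreducibly. By Burnside's theorem, an irreducible unital matrix algebra over an algebraically closed field is the full matrix algebra.

Substituting these expressions for the $T_i$, and lifting the elements $b,b'$ to $Q_i$, gives (4). ∎

### 3.4. From the determinant to products of traces

For $w\in A$, let $\tau(w)$ be the trace of left multiplication by $\bar w$ on $V$. For $z_i\in Q_i$, linear algebra gives
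$$\tau(w)\det(\bar z_1,\dots,\bar z_d)=\sum_{i=1}^d\det(\bar z_1,\dots,\overline{wz_i},\dots,\bar z_d).$$
Start from $\det(\bar v_1,\dots,\bar v_d)=1$ and apply this successively to $w_1,\dots,w_k$. We obtain
$$\tau(w_1)\cdots\tau(w_k)=\sum\det(\overline{W_1v_1},\dots,\overline{W_dv_d}).\tag{5}$$
The sum runs over all distributions of $w_1,\dots,w_k$ among the $d$ slots. Here $W_i$ is the possibly empty product of those in slot $i$, in decreasing order of index.

Since $W_iv_i\in Q_i$, we may apply (4) to every term of (5) and expand by (3). For each fixed $\alpha$, the total contribution is $\ell$ applied to a multilinear graded polynomial in $w_1,\dots,w_k$ and the $2d+1$ constants
$$v_1,\dots,v_d,\ a_{\alpha0},\dots,a_{\alpha d}.$$

Now let $n\ge2d+3$, and write $n=2m+2d+1+\delta$ with $\delta\in\{0,1\}$. For $\sigma\in\mathfrak S_m$ define a multilinear form on $A$ by
$$f_\sigma(x_1,\dots,x_m,y_1,\dots,y_m)=\prod_{k=1}^m\tau(x_ky_{\sigma(k)}).$$
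Apply the preceding paragraph with $w_k=x_ky_{\sigma(k)}$, expanding again by (3). If $\delta=1$, include one more constant $w_{m+1}$ with $\tau(w_{m+1})=1$, for example a lift of $1_V/d$.

It follows that every $f_\sigma$ lies in $\Phi_1(P_n)+\dots+\Phi_M(P_n)$, where the linear map $\Phi_\alpha$ sets the last $n-2m$ arguments equal to the constants belonging to $\alpha$ and then applies $\ell$. The maps $\Phi_\alpha$ do not depend on $\sigma$. Hence
$$\dim\operatorname{span}\{f_\sigma:\sigma\in\mathfrak S_m\}\le Mc_n.\tag{6}$$

### 3.5. The lower bound

By Lemma 1, the trace form of the semisimple algebra $V$ is nondegenerate. Let the $\bar x_k$ range over a basis of $V$, and the $\bar y_k$ over the dual basis. The resulting tables of values of the $f_\sigma$ are exactly the matrices of the permutations of the tensor factors of $V^{\otimes m}$. So the left side of (6) is at least $\dim R$, where $R$ is the image of $F\mathfrak S_m$ in $\operatorname{End}(V^{\otimes m})$.

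By Maschke's theorem, $V^{\otimes m}$ is a direct sum of simple $\mathfrak S_m$-modules. Let the distinct ones have dimensions $s_i$ and multiplicities $t_i\ge1$. Then $\dim R=\sum s_i^2$, and the commutant of $R$ has dimension $\sum t_i^2$.

That commutant is the space of symmetric tensors in $\operatorname{End}(V)^{\otimes m}$, whose dimension is $\binom{m+d^2-1}{m}\le(m+1)^{d^2-1}$. By Cauchy–Schwarz,
$$d^{2m}=\Big(\sum s_it_i\Big)^2\le(m+1)^{d^2-1}\dim R.\tag{7}$$

Since $m+1\le n$ and $2m\ge n-2d-2$, inequalities (6) and (7) give
$$c_n\ge M^{-1}d^{-2d-2}\,n^{1-d^2}d^n\qquad(n\ge2d+3).$$
Finally, $c_n\ge1$ for every $n$, because $A$ is not nilpotent. Decreasing the constant covers the finitely many remaining $n$. ∎

## 4. The Lie analogue

Equations (1) and (2) do not use associativity, so they also give [G3, Theorem 2].

**Corollary.** *Let $\mathfrak g$ be a finite-dimensional $H$-comodule Lie algebra in characteristic $0$, where $S^2=\mathrm{id}$. Then its solvable radical and its nilradical are subcomodules.*

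*Proof.* Use the notation of Section 2 with $L_a=\operatorname{ad}a$. Let $E\subseteq M_D(F)$ be a subspace with $UEU^{-1}\subseteq E\otimes H$, and put
$$K_E=\{a\in\mathfrak g:\operatorname{tr}(L_aY)=0\text{ for all }Y\in E\}.$$
For $a\in K_E$ and $Y\in E$ we have $\langle Y,L_a\rangle=0$. By (2) and (1), $\sum\operatorname{tr}(L_{a_{(0)}}Y)\,a_{(1)}=0$. So $K_E$ is a subcomodule.

By (1), two choices of $E$ satisfy the hypothesis.

- Take $E=\operatorname{ad}[\mathfrak g,\mathfrak g]$, noting that $[\mathfrak g,\mathfrak g]$ is a subcomodule. Then $K_E$ is the orthogonal of $[\mathfrak g,\mathfrak g]$ under the Killing form, which is the solvable radical [J, §III.5].
- Take for $E$ the associative algebra generated by $\operatorname{ad}\mathfrak g$, noting that conjugation by $U$ is multiplicative. The proof of Lemma 1, with the matrix trace, shows that $J(E)=\{X\in E:\operatorname{tr}(XE)=0\}$. So $K_E=\operatorname{ad}^{-1}(J(E))$, which is the nilradical [J, §II.3, Theorem 3]. ∎
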